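\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calR}{\mathcal R}
\newcommand{\dE}{\delta\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Unconditional flocking with pressure]{Unconditional flocking in the Euler--alignment system with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

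\begin{abstract}
We study the Euler--alignment system in $\R^d$ with a general pressure tensor and linear or nonlinear velocity alignment. Tadmor proved that a heavy-tailed communication weight forces flocking for every entropic pressure, provided the diameter of the support grows slowly enough. We decide whether this dispersion bound is needed. For weights comparable at large distances to a nonincreasing function $k$, we prove that every finite-energy weak solution with positive semidefinite pressure flocks under the sharp condition $\int^\infty k=\infty$. No bound on the support, the density or the velocity is assumed, and all polytropic gases are included. We also show that the dispersion bound itself is false: smooth entropic solutions can spread arbitrarily fast and align arbitrarily slowly. It does hold in an averaged sense, with explicit exponents. Finally, if only the trace of the pressure is nonnegative, then flocking can fail in every dimension $d\ge2$.
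\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large-time behavior of the Euler--alignment system with pressure in the whole space:
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u+\PP)=-\rho\int_{\R^d}\phi(t,x,y)\,|u(x)-u(y)|^{p-2}(u(x)-u(y))\rho(y)\,dy.
\end{aligned}
\end{equation}
The unknowns are a probability density $\rho$, a velocity $u$ and a symmetric pressure tensor $\PP$. The communication weight $\phi(t,x,y)=\phi(t,y,x)$ is a nonnegative Borel function, and $1<p<\infty$. The choice $p=2$ gives the usual linear alignment.

For $p=2$, system \eqref{main} governs the first two velocity moments of a large Cucker--Smale flock \cite{CS07,HT08}. The tensor $\PP$ is then the covariance of the microscopic velocities, so it is positive semidefinite. Particular closures, such as $\PP=0$ or $\PP=\rho^\gamma I_d$, require further modeling assumptions. To avoid them, Tadmor \cite{Tad23} calls a pressure \emph{entropic} if $\rho e:=\frac12\tr\PP$ is nonnegative and
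\begin{equation}\label{entropic}
\pa_t(\rho e)+\nabla\cdot(\rho e u+q)+\PP:\nabla u\le-2\rho e\int_{\R^d}\phi(t,x,y)\rho(y)\,dy
\end{equation}
for some heat flux $q$. There is a similar definition for $p>2$; our $p$ is $2p$ in \cite{Tad23}. In this setting, \emph{flocking} means that the energy fluctuation vanishes:
\begin{equation}\label{fluct}
\dE(t):=\frac12\int_{\R^d}|u-u_\infty|^2\rho\,dx+U(t)\to0\quad\text{as }t\to\infty.
\end{equation}
Here $u_\infty=\int\rho u\,dx$ is the conserved mean velocity and $U=\int\rho e\,dx$ is the internal energy.

Without pressure, the criterion for flocking is classical. If $\phi\ge k(|x-y|)$ with $k$ nonincreasing, then all compactly supported smooth solutions flock under the \emph{heavy-tail condition}
\begin{equation}\label{heavy}
\int^\infty k(r)\,dr=\infty;
\end{equation}
see \cite{HL09,CFRT10,TT14}, and \cite{DS21} for weights that vanish at short range. Carrillo, Choi and Tadmor \cite{CCT26} recently treated the Reynolds stresses generated by a collisionless Lagrangian flow with bounded velocities. In all these models the velocities obey a maximum principle, which a general pressure destroys.

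With pressure, decay is known under various hypotheses on the torus \cite{Cho19,Tad21,Tad25,ACC26} and near a constant state of infinite mass \cite{BTX24}. For a crowd of finite mass in $\R^d$, the closest results are those of Tadmor \cite[Section 4]{Tad23} and Lu and Tadmor \cite{LT23}. They rest on the inequality
\[
\frac{d}{dt}\dE\le-c\,k(D(t))\,\dE^{p/2},\qquad D(t):={\rm diam}\,\supp\rho(t),
\]
which gives flocking when $\int^\infty k(D(t))\,dt=\infty$. For $k(r)\sim r^{-\beta}$, one therefore assumes a \emph{dispersion bound}
\begin{equation}\label{disp}
D(t)\le C(1+t)^{\vartheta},\qquad \beta\vartheta<1.
\end{equation}
This is a hypothesis on the unknown solution. In the presence of pressure, bounds on $D(t)$ are derived in \cite[Section 6]{Tad23} for strongly singular weights and strong solutions whose density stays uniformly positive on its support. To our knowledge, it has remained open whether a heavy tail alone implies \eqref{fluct} or \eqref{disp}, even in one dimension and for the original Cucker--Smale weight
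\begin{equation}\label{CS}
\phi(t,x,y)=k(|x-y|),\qquad k(r)=(1+r^2)^{-\beta/2},\qquad 0<\beta\le1.
\end{equation}
The difficulty is that pressure can pass energy to ever smaller portions of the mass, which then travel too fast for the alignment to act on them.

We answer both questions. The results fall into three groups.
\begin{itemize}
\item \emph{Positive semidefinite pressure.} Condition \eqref{heavy} implies flocking, in every dimension and for weak solutions. In one dimension this covers every entropic pressure.
\item \emph{Dispersion.} The bound \eqref{disp} is false, even for smooth solutions with nonnegative entropic pressure. A version in which a moment replaces the diameter is always true.
\item \emph{Indefinite pressure.} For $d\ge2$, there are smooth entropic solutions that never flock. The sign of $\PP$, and not only that of its trace, is therefore essential.
\end{itemize}

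Our starting point is an observation of Carrillo, Choi, Koo and Tse \cite[Section 6.2]{CCKT25}, made for the pressureless system with a confining potential. When the alignment force is paired with the positions, the result is, up to a constant factor, the time derivative of
\[
\iint\Big(\int_0^{|x-y|}s\,k(s)\,ds\Big)\rho(x)\rho(y)\,dxdy.
\]
The effect of alignment on the position--velocity cross term is thus measured by a pair moment built from a primitive of the weight. In \cite{CCKT25} this handles a singularity of $k$ at the origin. We use a moment of the same kind to handle the decay of $k$ at infinity, where it takes the place of the diameter. By Hardy's inequality, it shows that the alignment force, tested against any field with Lipschitz constant $1/t$, is integrable in time.

This estimate lets us use the convex propagation observables of $N$-body scattering theory, due to Graf \cite{Gra90}; see also \cite{DG97}. Their quadratic case is the classical dispersive identity of gas dynamics \cite{Che90}. The pressure enters them with a favorable sign, by the duality between monotone fields and positive semidefinite stresses studied in \cite{CW15}. We then show that these observables prevent energy from escaping on a vanishing amount of mass.

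We write ${\rm d}_2$ for the $2$-Wasserstein distance on the set $\mathcal P_2(\R^d)$ of probability measures with finite second moment, and $\#$ for the push-forward. Integrals without a domain are over $\R^d$ or $\R^d\times\R^d$, unless they are taken against a measure on labels. The letters $c$ and $C$ denote positive constants independent of time.

\subsection{Main results}

The positive results are a priori statements about the following class of solutions. Set
\begin{align*}
\calD(t)&:=\iint\phi\,|u(x)-u(y)|^p\,\rho_t(dx)\rho_t(dy),\\
\calA_t[\xi]&:=-\frac12\iint\phi\,|u(x)-u(y)|^{p-2}(u(x)-u(y))\cdot(\xi(x)-\xi(y))\,\rho_t(dx)\rho_t(dy),
\end{align*}
where the integrands are zero whenever $u(x)=u(y)$.

\begin{definition}\label{def:sol}
A \emph{dissipative solution} consists of a narrowly continuous curve $(\rho_t)_{t\ge0}$ of probability measures, a Borel vector field $u$, a measurable family $(\PP_t)$ of symmetric matrix-valued measures with $|\PP_t|(\R^d)\in L^1_{\rm loc}(0,\infty)$, and an internal energy $U(t)\ge0$, with the following properties.
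\begin{itemize}
\item[(a)] The measure $\rho_0$ has a finite moment of order $\max\{2,p\}$.
\item[(b)] System \eqref{main} holds in distributions on $(0,\infty)\times\R^d$. The alignment term acts on a test field $\xi$ through the absolutely convergent integral $\int_0^\infty\calA_t[\xi(t)]\,dt$.
\item[(c)] There is a nonincreasing function $E:[0,\infty)\to[0,\infty)$ such that
\[
E(t)=\frac12\int|u|^2\,d\rho_t+U(t)\quad\text{for a.e. }t,\qquad \frac12\int_0^\infty\calD(t)\,dt\le E(0).
\]
\end{itemize}
\end{definition}

Only this global energy inequality is required. Limits in time of quantities involving $u$ or $U$ are taken outside a null set.

\subsubsection{Positive semidefinite pressure}

We assume that, for some $\kappa>0$ and a.e. $t$,
\begin{equation}\label{P}
\PP_t\succeq0,\qquad \tr\PP_t(\R^d)\ge\kappa\,U(t).
\end{equation}
A positive semidefinite entropic pressure satisfies \eqref{P} with $\kappa=2$. So does the polytropic law $\PP=\rho^\gamma I_d$ for any $\gamma>1$, with $U=\frac1{\gamma-1}\int\rho^\gamma dx$ and $\kappa=d(\gamma-1)$.

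For the weight, write $r=|x-y|$. We assume that there are $r_0>0$, $\Lambda\ge1$ and a nonincreasing function $k:[r_0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{K1}
k(r)\le\phi(t,x,y)\le\Lambda k(r)\quad\text{for }r\ge r_0.
\end{equation}
For $0<r<r_0$, we assume one of the following two conditions:
\begin{equation}\label{K2}
\begin{aligned}
&\text{(a)}\quad \phi\le\Lambda r^{-p};\\
&\text{(b)}\quad \Lambda^{-1}r^{-\alpha}\le\phi\le\Lambda r^{-\alpha}\ \text{ for some }\alpha>p,\quad\text{and}\quad\iint|x-y|^{p-\alpha}\rho_0(dx)\rho_0(dy)<\infty.
\end{aligned}
\end{equation}
Every bounded, radially nonincreasing weight satisfies \eqref{K1}--\eqref{K2}. The weight may also vanish at short range. If $\rho_0$ is bounded, it may have a power singularity of any order $\alpha<d+p$.

\begin{theorem}\label{thm:flock}
Let $d\ge1$ and $1<p<\infty$. Assume \eqref{P}--\eqref{K2} and the heavy-tail condition \eqref{heavy}. Then every dissipative solution flocks:
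\[
\frac12\int|u-u_\infty|^2\,d\rho_t+U(t)\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

\begin{remark}
The standard two-particle example shows that \eqref{heavy} is necessary. Let $\phi=k(|x-y|)$ with $k$ continuous and integrable, and let $\PP=0$, $U=0$. The distance $z$ between two atoms of mass $\frac12$ moving apart along a line solves $z''=-k(z)(z')^{p-1}$. Take $z'(0)=1$ and $\int_{z(0)}^\infty k<\frac14$. As long as $z'\ge\frac12$, we have $z''\ge-2k(z)z'$. Hence $z'>\frac12$ for all time.
\end{remark}

We deduce Theorem \ref{thm:flock} from a description of the asymptotics that holds for any tail, including compactly supported weights.

\begin{theorem}\label{thm:scat}
Assume \eqref{P}--\eqref{K2}, and set $\nu_t:=(x\mapsto x/t)\#\rho_t$. For every dissipative solution there is $\nu\in\mathcal P_2(\R^d)$ with mean $u_\infty$ such that, as $t\to\infty$,
\[
{\rm d}_2(\nu_t,\nu)\to0,\qquad \int\Big|u-\frac xt\Big|^2d\rho_t+U(t)\to0,\qquad \dE(t)\to\frac12\int|v-u_\infty|^2\,\nu(dv).
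\]
\end{theorem}

\subsubsection{Dispersion and alignment in the mean}

The next result requires neither \eqref{P} nor an upper bound on $\phi$.

\begin{theorem}\label{thm:mean}
Suppose that $\phi\ge c(1+|x-y|)^{-\beta}$ with $0\le\beta\le1$. Then every dissipative solution satisfies
\[
\iint|x-y|^{p-\beta}\rho_t(dx)\rho_t(dy)=o(t^{p-1}),\qquad
\int_1^\infty t^{-\beta}\iint|u(x)-u(y)|^{p-\beta}\rho_t(dx)\rho_t(dy)\,dt<\infty.
\]
\end{theorem}

Thus the bulk of the mass spreads at most like $t^{(p-1)/(p-\beta)}$. For $p=2$ and $0<\beta<1$, neither power of $t$ in the theorem can be improved; see Remark \ref{rmk:sharp}.

\begin{remark}
The conditional result of \cite{Tad23} needs no upper bound on $\phi$, whereas Theorem \ref{thm:flock} uses those in \eqref{K1}--\eqref{K2}. For weights that are only bounded from below, Theorem \ref{thm:mean} is all that we claim.
\end{remark}

\subsubsection{Counterexamples for entropic pressure}

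By a \emph{smooth entropic solution} we mean a solution $(\rho,u,\PP,q)$ of \eqref{main}--\eqref{entropic}, with $p=2$, that is $C^\infty$ on a region $\{t\ge0,\ |x|\le\ell(t)\}$ and has $\rho>0$ and $\tr\PP\ge0$ there. The boundary moves with the fluid, and $\PP n=0$ and $q\cdot n=0$ on it. Extended by zero, such a solution is dissipative, with $U=\frac12\int\tr\PP\,dx$. This follows by adding \eqref{entropic} to the kinetic energy balance.

\begin{theorem}\label{thm:counter}
Let $p=2$, and let $\phi$ be the Cucker--Smale weight \eqref{CS}.
\begin{itemize}
\item[(i)] Let $d=1$, and let $\sigma:[0,\infty)\to(0,\infty)$ decrease to zero. There is a smooth entropic solution with $\PP\ge0$ such that
\[
D(t)\ge\frac1{\sigma(t)}\quad\text{and}\quad\dE(t)\ge\sigma(t)\qquad\text{for all large }t.
\]
\item[(ii)] Let $d\ge2$ and $0<\beta<1$. There is a smooth entropic solution such that
\[
\int|u-u_\infty|^2\rho\,dx\ge\frac12\qquad\text{for all }t\ge0.
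\]
\end{itemize}
\end{theorem}

Part (i) disproves \eqref{disp} and shows that no rate can be added to Theorem \ref{thm:flock}. Part (ii) shows that $\PP\succeq0$ cannot be weakened to $\tr\PP\ge0$. In both examples the density is bounded below on its support at each time, but not uniformly in time.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains a Lagrangian representation of weak solutions and two elementary lemmas. In Section \ref{sec:mean} we estimate the pair moments, bound the alignment force, and prove Theorem \ref{thm:mean}. Theorems \ref{thm:flock} and \ref{thm:scat} are proved in Section \ref{sec:flock}. Sections \ref{sec:1d} and \ref{sec:md} construct the two examples of Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:pre}

\subsection{Lagrangian representation}

We use the superposition principle \cite[Theorem 8.2.1]{AGS08}. It states that if a narrowly continuous curve of probability measures solves the continuity equation with $\int_0^T\!\int|u|^2d\rho_t\,dt<\infty$, then there is a random absolutely continuous curve $(X_t)_{0\le t\le T}$ such that
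\begin{equation}\label{super}
{\rm Law}(X_t)=\rho_t\ \text{ for all }t,\qquad \dot X_t=u(t,X_t)\ \text{ for a.e. }t,\text{ almost surely}.
\end{equation}
For a dissipative solution, this gives $\|X_t-X_s\|_{L^2}\le\sqrt{2E(0)}\,|t-s|$. Consequently,
\begin{equation}\label{moments}
\sup_{t\ge1}\int\Big|\frac xt\Big|^2d\rho_t<\infty,\qquad \int x\,d\rho_t=\int x\,d\rho_0+\int_0^t\!\!\int u\,d\rho_s\,ds.
\end{equation}

\subsection{A primitive of the communication weight}

We say that a continuous function $g:[0,\infty)\to[1,\infty]$, finite on $(0,\infty)$, is \emph{admissible} if it has the following three properties:
\begin{itemize}
\item $\min\{g,M\}$ is Lipschitz for every $M$;
\item for $r=|x-y|>0$ outside a countable set, $g'(r)$ exists and $|g'(r)|^p\le C\phi(t,x,y)$;
\item $\iint g(|x-y|)^p\rho_0(dx)\rho_0(dy)<\infty$.
\end{itemize}

\begin{lemma}\label{lem:g}
Under \eqref{K1}--\eqref{K2}, there is an admissible function $g$, nondecreasing on $[r_0,\infty)$, such that
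\begin{equation}\label{gbound}
r^pk(r)\le Cg(r)^p\ \text{ for }r\ge r_0,\qquad |x-y|^p\phi(t,x,y)\le Cg(|x-y|)^p\ \text{ for }x\ne y.
\end{equation}
\end{lemma}

\begin{proof}
In case (a) of \eqref{K2}, set
\[
g(r):=1+\int_{r_0}^{\max\{r,r_0\}}k(s)^{1/p}\,ds.
\]
In case (b), add the term $(r^{1-\alpha/p}-r_0^{1-\alpha/p})_+$. The truncations of $g$ are Lipschitz, and the bound on $g'$ follows from the lower bounds on $\phi$. The initial moment is finite by Definition \ref{def:sol}(a) and \eqref{K2}.

For $r\ge r_0$, the monotonicity of $k$ gives
\[
rk(r)^{1/p}\le r_0k(r_0)^{1/p}+\int_{r_0}^rk(s)^{1/p}ds\le Cg(r).
\]
Together with \eqref{K1}, this proves \eqref{gbound} for $r\ge r_0$. For $r<r_0$, we have $r^p\phi\le\Lambda$ in case (a) and $r^p\phi\le\Lambda(r^{1-\alpha/p})^p$ in case (b). In each case the bound is at most $Cg(r)^p$.
\end{proof}

For $p=2$ and $k(r)\sim r^{-\beta}$ with $\beta<2$, the function $g^2$ grows like $r^{2-\beta}$, as does the primitive $\int_0^rsk(s)\,ds$ of \cite{CCKT25}. The form chosen here also suits nonlinear alignment and nonradial weights.

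\subsection{Heat flux for radial solutions}

For radial solutions, \eqref{entropic} reduces to one inequality at each time. When $d=1$, radial means symmetric under $x\mapsto-x$.

\begin{lemma}\label{lem:flux}
Let $p=2$ and let $\phi$ be given by \eqref{CS}. Let $(\rho,u,\PP)$ be smooth and radial on $\{|x|\le\ell(t)\}$, with $\ell$ smooth and positive, and set
\[
\calR:=\tfrac12\pa_t\tr\PP+\tfrac12\nabla\cdot(u\tr\PP)+\PP:\nabla u+(k\star\rho)\tr\PP.
\]
If $\int_{|x|\le\ell(t)}\calR\,dx\le0$ for all $t$, then \eqref{entropic} holds with a smooth flux $q$ that vanishes on $|x|=\ell(t)$.
\end{lemma}

\begin{proof}
Let $\overline\calR(t)\le0$ be the average of $\calR$ over the ball, and put $f:=\overline\calR-\calR$. The field
\[
q(t,x):=x\int_0^1f(t,sx)s^{d-1}ds
\]
satisfies $\nabla\cdot q=\int_0^1\pa_s\big(s^df(t,sx)\big)ds=f$. It vanishes on the boundary, because $f$ is radial with zero mean. Finally, $\calR+\nabla\cdot q=\overline\calR\le0$, which is \eqref{entropic}.
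\end{proof}

\section{Dispersion bounds in the mean}\label{sec:mean}

In this section we control the pair moments associated with admissible functions. The estimate uses only the continuity equation and the energy inequality, so the pressure plays no role.

\begin{proposition}\label{prop:h}
Let $g$ be admissible and, for a dissipative solution, set
\[
h(t):=\Big(\iint g(|x-y|)^p\rho_t(dx)\rho_t(dy)\Big)^{1/p}.
\]
Then $h$ is locally bounded, $h(t)^p=o(t^{p-1})$ as $t\to\infty$, and
\begin{equation}\label{hardy}
\int_1^\infty\Big(\frac{h(t)}t\Big)^pdt<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be independent copies of the curve in \eqref{super}. Set $r_t:=|X_t-Y_t|$ and $g_M:=\min\{g,M\}$. The functions $r_t$ and $g_M(r_t)$ are absolutely continuous. At almost every time when $r_t$ is zero or lies in the exceptional countable set, we have $\dot r_t=0$, and then $g_M(r_t)$ has zero derivative as well. At almost every other time, $|\frac d{dt}g_M(r_t)|\le|g'(r_t)||\dot r_t|$. Therefore
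\[
g_M(r_t)\le g(r_0^*)+C\int_0^t\phi(s,X_s,Y_s)^{1/p}\,|u(s,X_s)-u(s,Y_s)|\,ds,\qquad r_0^*:=|X_0-Y_0|.
\]
We take $L^p$ norms, apply Minkowski's inequality and let $M\to\infty$. This gives
\begin{equation}\label{hgrowth}
h(t)\le h(0)+C\int_0^t\calD(s)^{1/p}ds.
\end{equation}
Since $\calD\in L^1(0,\infty)$, estimate \eqref{hardy} follows from Hardy's inequality
\[
\int_0^\infty\Big(\frac1t\int_0^tf\,ds\Big)^pdt\le\Big(\frac p{p-1}\Big)^p\int_0^\infty f^p\,dt,\qquad f=\calD^{1/p}.
\]
Finally, split the integral in \eqref{hgrowth} at a time $T$ and use H\"older's inequality on $[T,t]$. We obtain $\limsup_{t\to\infty}t^{1-p}h(t)^p\le C\int_T^\infty\calD\,ds$, and the right-hand side vanishes as $T\to\infty$.
\end{proof}

\subsection{Estimate of the alignment force}

\begin{lemma}\label{lem:force}
Assume \eqref{K1}--\eqref{K2}, and set
\[
B(t):=\frac12\iint\phi\,|u(x)-u(y)|^{p-1}|x-y|\,\rho_t(dx)\rho_t(dy).
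\]
\begin{itemize}
\item[(i)] The function $B$ is locally integrable, and
\begin{equation}\label{force}
|\calA_t[\xi]|\le{\rm Lip}(\xi)\,B(t),\qquad \int_1^\infty\frac{B(t)}t\,dt<\infty.
\end{equation}
\item[(ii)] Let $\psi$ and $\xi$ be smooth, compactly supported in $t\in(0,\infty)$, and such that
\[
|\psi|+|\pa_t\psi|\le C(1+|x|^2),\qquad |\nabla\psi|+|\xi|+|\pa_t\xi|\le C(1+|x|),\qquad|\nabla\xi|\le C.
\]
Then the continuity equation can be tested with $\psi$, and the momentum equation with $\xi$. In particular, $u_\infty=\int u\,d\rho_t$ is constant for a.e. $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound on $\calA_t$ is immediate. Let $g$ be given by Lemma \ref{lem:g}. By H\"older's inequality and \eqref{gbound},
\[
B\le\calD^{1-1/p}\Big(\iint\phi\,|x-y|^p\rho_t(dx)\rho_t(dy)\Big)^{1/p}\le C\,\calD^{1-1/p}h.
\]
Thus $B$ is locally integrable and $B/t\le C\big(\calD+(h/t)^p\big)$. We conclude by \eqref{hardy}.

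(ii) Multiply $\psi$ and $\xi$ by $\chi(x/L)$, where $\chi\in C_c^\infty(\R^d)$ equals one near the origin. The stated bounds hold for these products uniformly in $L\ge1$. We let $L\to\infty$ by dominated convergence, since $\int(1+|x|^2+|u|^2)d\rho_t$, $|\PP_t|(\R^d)$ and $B(t)$ are locally integrable in time. For the last claim, take $\xi$ independent of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

The function $g(r)=(1+r)^{1-\beta/p}$ is admissible, so the first assertion follows from Proposition \ref{prop:h}. For $v\ge0$, the two cases $v\ge(1+r)/t$ and $v<(1+r)/t$ give
\[
t^{-\beta}v^{p-\beta}\le(1+r)^{-\beta}v^p+t^{-p}(1+r)^{p-\beta}.
\]
We take $v=|u(x)-u(y)|$ and $r=|x-y|$, and integrate against $\rho_t\otimes\rho_t$. The right-hand side is then at most $C\calD(t)+(h(t)/t)^p$, which is integrable on $[1,\infty)$. \qed

\section{Dynamics with positive semidefinite pressure}\label{sec:flock}

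Throughout this section we assume \eqref{P}--\eqref{K2}, and we write $w:=u-x/t$. Let $\calC$ be the set of smooth functions $\Phi:\R^d\to\R$ with $0\preceq D^2\Phi\preceq I_d$. For $\Phi\in\calC$, define
\[
F_\Phi(t):=\int\Big(\Phi\Big(\frac xt\Big)+\nabla\Phi\Big(\frac xt\Big)\cdot w\Big)\,d\rho_t.
\]
The main step is to show that these quantities are nondecreasing up to an error that does not depend on $\Phi$.

\begin{proposition}\label{prop:mono}
For each $\Phi\in\calC$, the function $F_\Phi$ agrees a.e. on $[1,\infty)$ with a bounded, locally absolutely continuous function, which satisfies
\begin{equation}\label{Fprime}
F_\Phi'(t)=\frac1t\int D^2\Phi\Big(\frac xt\Big):\big(w\otimes w\,d\rho_t+d\PP_t\big)+\calA_t\Big[\nabla\Phi\Big(\frac\cdot t\Big)\Big].
\end{equation}
This function has a limit $F_\Phi^\infty$ as $t\to\infty$, and for $T\ge1$,
\begin{equation}\label{almost}
F_\Phi^\infty\ge F_\Phi(T)-\e(T),\qquad\text{where }\ \e(T):=\int_T^\infty\frac{B(t)}t\,dt\to0\ \text{ as }T\to\infty.
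\end{equation}
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{moments} and the energy bound. Write $v=x/t$ and $H=D^2\Phi(v)$. Then $F_\Phi=\int(\psi+\xi\cdot u)\,d\rho_t$, where $\psi=\Phi(v)-v\cdot\nabla\Phi(v)$ and $\xi=\nabla\Phi(v)$. We compute
\[
\pa_t\psi=\frac{v\cdot Hv}t,\qquad\nabla\psi=\pa_t\xi=-\frac{Hv}t,\qquad\nabla\xi=\frac Ht.
\]
After multiplication by a cutoff in time, Lemma \ref{lem:force}(ii) applies to $\psi$ and $\xi$. Adding the two weak formulations, we find in the sense of distributions that
\[
F_\Phi'=\frac1t\int\big(v\cdot Hv-2u\cdot Hv+u\cdot Hu\big)\,d\rho_t+\frac1t\int H:d\PP_t+\calA_t[\xi].
\]
This is \eqref{Fprime}, and its right-hand side is locally integrable.

Since $H\succeq0$ and $\PP_t\succeq0$, the first term in \eqref{Fprime} is nonnegative. Since ${\rm Lip}(\xi)\le1/t$, the second is at least $-B(t)/t$. Hence $F_\Phi(t)-\e(t)$ is bounded and nondecreasing, and \eqref{almost} follows from \eqref{force}.
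\end{proof}

\subsection{Asymptotic velocity distribution}

Let $F$ denote $F_\Phi$ for $\Phi(v)=\frac12|v|^2$, and set $E_\infty:=\lim_{t\to\infty}E(t)$.

\begin{lemma}\label{lem:quad}
As $t\to\infty$, we have $F(t)\to E_\infty$ and $\int|w|^2d\rho_t+U(t)\to0$. Moreover, $\nu_t$ converges narrowly to some $\nu\in\mathcal P_2(\R^d)$, and
\begin{equation}\label{limPhi}
\lim_{t\to\infty}\int\Phi\,d\nu_t=F_\Phi^\infty\quad\text{for all }\Phi\in\calC.
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\[
E-F=\frac12\int|w|^2d\rho_t+U\ge0\quad\text{for a.e. }t.
\]
By \eqref{Fprime}, \eqref{P} and \eqref{force},
\[
F'\ge\frac1t\Big(\int|w|^2d\rho_t+\kappa U\Big)-\frac Bt\ge\min\{2,\kappa\}\,\frac{E-F}t-\frac Bt.
\]
As $F$ is bounded, it follows that $\int_1^\infty(E-F)\,\frac{dt}t<\infty$. The function $E-F$ has a limit at infinity, so this limit is zero. This proves the first two assertions.

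For $\Phi\in\calC$, the field $\nabla\Phi(x/t)$ is bounded in $L^2(\rho_t)$ by \eqref{moments}. Hence $F_\Phi(t)-\int\Phi\,d\nu_t\to0$ outside a null set of times. Both terms are continuous in $t$, and so \eqref{limPhi} holds.

Now let $f\in C_c^\infty(\R^d)$. For small $\delta>0$, both $\frac14|v|^2$ and $\frac14|v|^2+\delta f$ belong to $\calC$. Therefore $\int f\,d\nu_t$ converges. The second moments of $\nu_t$ are bounded, so $\nu_t$ converges narrowly to a measure in $\mathcal P_2(\R^d)$.
\end{proof}

Narrow convergence still allows part of the energy to escape on a vanishing amount of mass. The uniformity of \eqref{almost} in $\Phi$ excludes this.

\begin{lemma}\label{lem:noloss}
We have $\frac12\int|v|^2\,\nu(dv)=E_\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quad}, $\frac12\int|v|^2d\nu_t\to E_\infty$. Lower semicontinuity gives $\frac12\int|v|^2d\nu\le E_\infty$. For the converse, consider
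\[
\Phi_n(v):=n^2\Big(\sqrt{1+|v|^2/n^2}-1\Big),\qquad n\in\mathbb N.
\]
These functions belong to $\calC$ and satisfy $0\le\Phi_n\le\min\{\frac12|v|^2,n|v|\}$ and $|\nabla\Phi_n|\le|v|$. Each $\Phi_n$ grows linearly, so it is uniformly integrable with respect to $(\nu_t)_{t\ge1}$. Thus \eqref{limPhi} and \eqref{almost} yield
\[
\frac12\int|v|^2d\nu\ge\int\Phi_n\,d\nu=F_{\Phi_n}^\infty\ge F_{\Phi_n}(T)-\e(T).
\]
For a.e. fixed $T$, dominated convergence gives $F_{\Phi_n}(T)\to F(T)$ as $n\to\infty$. Hence $\frac12\int|v|^2d\nu\ge F(T)-\e(T)$, and we conclude by letting $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scat}}

By Lemmas \ref{lem:quad} and \ref{lem:noloss}, $\nu_t\to\nu$ narrowly and the second moments converge. This is equivalent to ${\rm d}_2(\nu_t,\nu)\to0$. By \eqref{moments} and the conservation of momentum, the mean of $\nu$ is $u_\infty$. The second limit in the theorem is part of Lemma \ref{lem:quad}. Finally,
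\[
\dE(t)=E(t)-\frac12|u_\infty|^2\to\frac12\int|v|^2d\nu-\frac12|u_\infty|^2=\frac12\int|v-u_\infty|^2d\nu.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:flock}}

By Theorem \ref{thm:scat}, it suffices to show that $\nu$ is a Dirac mass. Suppose that it is not. Then there are $s,\delta>0$ such that the open set $\{|v-v'|>s\}$ has $\nu\otimes\nu$ measure greater than $\delta$. By narrow convergence,
\[
(\rho_t\otimes\rho_t)\big(\{|x-y|>st\}\big)\ge\delta\quad\text{for all large }t.
\]
Let $g$ be given by Lemma \ref{lem:g}. For large $t$ we obtain
\[
\Big(\frac{h(t)}t\Big)^p\ge\delta\,\frac{g(st)^p}{t^p}\ge c\,\delta s^p\,k(st).
\]
The left-hand side is integrable at infinity by \eqref{hardy}. This contradicts \eqref{heavy}. \qed

\section{One-dimensional dynamics with fast dispersion}\label{sec:1d}

In this section $d=1$, $p=2$, and $k$ is given by \eqref{CS}. We use labels $a\in[-1,1]$, the measure $\mu(da)=\frac12da$, and the primitive $\Psi(r):=\int_0^rk(s)\,ds$. As in \cite{CCTT16} and \cite[Section 2.2]{CCKT25}, the alignment force along a flow $\eta$ is absorbed into the auxiliary variable
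\begin{equation}\label{omega}
\omega(t,a)=\pa_t\eta(t,a)+\int\Psi\big(\eta(t,a)-\eta(t,b)\big)\mu(db).
\end{equation}
If we write $\Pi(t,a):=2\PP(t,\eta(t,a))$, the momentum equation becomes $\pa_t\omega=-\pa_a\Pi$. We prescribe $\omega$ so that the pressure accelerates thinner and thinner boundary layers to higher and higher speeds.

Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, and $\theta'>0$ on $(0,1)$. Set $C_\theta:=\max\{\|\theta'\|_\infty,\|\theta''\|_\infty\}$. Let $\e_n:=c_0e^{-13n}$, with $c_0>0$ so small that
\begin{equation}\label{epsn}
\sum_{n\ge1}\e_n\le\frac13,\qquad 4C_\theta(n+5)\e_n\le24e^{-12(n+1)}\quad\text{for }n\ge1.
\end{equation}
Take any sequence with $A_n\ge2+\sum_{j<n}A_j$, and let $N_n$ be the smallest odd integer not less than $A_n^2/\e_n$. Then $\e_n/2\le A_n^2/N_n\le\e_n$. Define
\begin{align*}
\omega(t,a)&:=(2-e^{-12t})\,a+\sum_{n\ge1}A_n\theta(t-n)\,a^{N_n},\\
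\Pi(t,a)&:=6e^{-12t}(1-a^2)+\sum_{n\ge1}A_n\theta'(t-n)\frac{1-a^{N_n+1}}{N_n+1}=:\Pi_0+\Pi_1.
\end{align*}
The sums are locally finite in time. We have $\pa_t\omega=-\pa_a\Pi$, $\Pi\ge0$ and $\Pi(t,\pm1)=0$.

Since $\Psi(r)=o(r)$ as $r\to\infty$, for each $T$ we can choose $M(T)$ such that
\begin{equation}\label{MT}
\Psi((1+T)s)\le\frac s2\quad\text{for all }s\ge M(T).
\end{equation}

\begin{proposition}\label{prop:1d}
Equation \eqref{omega} with $\eta(0,a)=a$ defines a smooth entropic solution with $\PP\ge0$ and $u_\infty=0$. If $A_n\ge2M(T)$, then
\begin{equation}\label{layer}
\pa_t\eta(t,a)\ge\frac{A_n}4\qquad\text{for }\ n+1\le t\le T,\quad 1-\frac1{2N_n}\le a\le1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The flow.} Since $\Psi$ is Lipschitz, \eqref{omega} has a unique global solution with values in $C([-1,1])$. By uniqueness, it is odd in $a$. It is smooth in $(t,a)$, because each trajectory solves a smooth scalar equation with parameter $a$. Set $m(t,a):=\int k(\eta(t,a)-\eta(t,b))\mu(db)\in(0,1]$. Then
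\begin{equation}\label{etaa}
\pa_t\pa_a\eta=\pa_a\omega-m\,\pa_a\eta.
\end{equation}
As $\pa_a\omega\ge1$, we get $\pa_t(\pa_a\eta-1)\ge-m(\pa_a\eta-1)$, and hence $\pa_a\eta\ge1$. The formulas
\[
\rho\circ\eta=\frac1{2\pa_a\eta},\qquad u\circ\eta=\pa_t\eta,\qquad\PP\circ\eta=\frac\Pi2
\]
therefore define a smooth symmetric solution of \eqref{main} on $|x|\le\eta(t,1)$.

Since $\rho$ is even and $k$ is even and nonincreasing on $[0,\infty)$, we have for $x\ge0$
\begin{equation}\label{Psiest}
0\le(\Psi\star\rho)(x)=\frac12\int\Big(\int_{y-x}^{y+x}k(s)\,ds\Big)\rho(y)\,dy\le\Psi(x).
\end{equation}
For $a\ge0$, the function $\omega$ is nondecreasing in $t$ and satisfies $\omega\ge a$. Thus
\begin{equation}\label{etaest}
0\le\eta(t,a)\le(1+t)\,\omega(t,a)\quad\text{for }a\ge0.
\end{equation}

\emph{Step 2: The entropic inequality.} With $\calR$ as in Lemma \ref{lem:flux}, equation \eqref{etaa} gives
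\[
4(\calR\circ\eta)\,\pa_a\eta=\pa_t(\Pi\,\pa_a\eta)+2\Pi\,\pa_t\pa_a\eta+2m\Pi\,\pa_a\eta=\pa_t\Pi\,\pa_a\eta+3\Pi\,\pa_a\omega-m\Pi\,\pa_a\eta.
\]
It is therefore enough to show that $\int_{-1}^1(\pa_t\Pi\,\pa_a\eta+3\Pi\,\pa_a\omega)\,da\le0$.

By \eqref{epsn}, $\int_{-1}^1a\omega\,da\le\frac43+2\sum_nA_n/N_n\le2$. Using $\pa_a\eta\ge1$ and integrating by parts, we obtain
\[
\int_{-1}^1(\pa_t\Pi_0\,\pa_a\eta+3\Pi_0\,\pa_a\omega)\,da\le6e^{-12t}\Big(-16+6\int_{-1}^1a\omega\,da\Big)\le-24e^{-12t}.
\]
The term $\Pi_1$ vanishes for $t\le1$. For $t\in[n,n+1]$, both $|\Pi_1|$ and $|\pa_t\Pi_1|$ are at most $C_\theta A_n/N_n$, and $\omega(t,1)\le2A_n$. Hence \eqref{etaest} yields
\[
\int_{-1}^1(\pa_t\Pi_1\,\pa_a\eta+3\Pi_1\,\pa_a\omega)\,da\le\frac{C_\theta A_n}{N_n}\big(2\eta(t,1)+6\omega(t,1)\big)\le4C_\theta(n+5)\e_n.
\]
By \eqref{epsn}, the sum of the two contributions is nonpositive. Lemma \ref{lem:flux} now provides the heat flux.

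\emph{Step 3: The velocity of the layers.} In the region of \eqref{layer}, Bernoulli's inequality gives $a^{N_n}\ge\frac12$. Thus $\omega\ge A_n/2\ge M(T)$. By \eqref{Psiest}, \eqref{etaest} and \eqref{MT},
\[
\pa_t\eta\ge\omega-\Psi((1+T)\omega)\ge\frac\omega2\ge\frac{A_n}4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(i)}

Choose $T_0<T_1<\cdots$ such that $T_{n-1}\ge n+2$ and $\sigma(T_{n-1})\le\e_n/128$. Then choose
\[
A_n\ge\max\Big\{2+\sum_{j<n}A_j,\ 2M(T_n),\ \frac2{\sigma(T_n)}\Big\}.
\]
Let $t\in[T_{n-1},T_n]$. The layer in \eqref{layer} and its mirror image have total mass $1/(2N_n)$, so
\[
\dE(t)\ge\frac{A_n^2}{64N_n}\ge\frac{\e_n}{128}\ge\sigma(t).
\]
Integrating \eqref{layer} over $[t-1,t]$ at $a=1$ gives $D(t)=2\eta(t,1)\ge A_n/2\ge1/\sigma(t)$. \qed

\begin{remark}\label{rmk:sharp}
For $0<\beta<1$, we may take $M(T)=C(1+T)^{(1-\beta)/\beta}$. Choose $A_n=e^{n^2}$ and $T_n=cA_n^{\beta/(1-\beta)}$ with $c$ small. For large $n$ and $t\in[T_n/2,T_n]$, estimate \eqref{layer} gives
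\[
\int|x|^{2-\beta}d\rho_t\ge c\,\e_nT_n,\qquad\int|u|^{2-\beta}d\rho_t\ge c\,\e_nT_n^{\beta-1}.
\]
By Jensen's inequality, the corresponding pair moments obey the same lower bounds. Since $\e_n=T_n^{-o(1)}$, both powers of $t$ in Theorem \ref{thm:mean} are optimal for $p=2$.
\end{remark}

\section{Multidimensional dynamics with indefinite pressure}\label{sec:md}

We now take $d\ge2$, $p=2$, and $k$ as in \eqref{CS} with $0<\beta<1$. An indefinite pressure can pull a fast layer back while pushing the next one out. We use this to pass a fixed amount of energy through infinitely many layers.

Let $\mu$ be the uniform probability measure on the closed unit ball. We consider smooth radial flows $\eta(t,\cdot)$ that map this ball diffeomorphically onto $\{|x|\le\ell(t)\}$. Set $\rho=\eta\#\mu$, $u\circ\eta=\pa_t\eta$ and $\Delta\eta:=\eta(t,a)-\eta(t,b)$, and define
\[
I:=\frac12\int|\eta|^2d\mu,\qquad K:=\int|\pa_t\eta|^2d\mu,\qquad J:=\frac12\iint k(|\Delta\eta|)\,\Delta\eta\cdot\pa_t\Delta\eta\,d\mu\,d\mu.
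\]
In these variables, $\calD=\iint k(|\Delta\eta|)|\pa_t\Delta\eta|^2d\mu\,d\mu$. The following proposition reduces the construction to two scalar inequalities.

\begin{proposition}\label{prop:md}
Suppose that, for all $t$,
\begin{equation}\label{twoineq}
\Theta:=I''+J-K\ge0,\qquad I'''+J'+\calD+2\Theta\Big(k\Big(\frac\ell4\Big)+\frac{32I}{\ell^2}\Big)\le0.
\end{equation}
Then there are $\PP$ and $q$ such that $(\rho,u,\PP,q)$ is a smooth entropic solution.
\end{proposition}

\begin{proof}
The momentum equation reads $\nabla\cdot\PP=f$, where $f$ is the smooth radial field given by
\[
f\circ\eta=-(\rho\circ\eta)\Big(\pa_t^2\eta+\int k(|\Delta\eta|)\,\pa_t\Delta\eta\,\mu(db)\Big).
\]
Symmetrization gives
\begin{equation}\label{fmom}
\int x\cdot f\,dx=-\Theta,\qquad\int u\cdot f\,dx=-\frac12(K'+\calD).
\end{equation}
Fix a smooth radial probability density $\chi$ supported in $\{\frac12<|x|<1\}$, and put $\tau:=\Theta\,\ell^{-d}\chi(x/\ell)\ge0$. Define
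\[
P_r(x):=\int_0^1(x\cdot f+\tau)(sx)\,s^{d-1}ds,\qquad P_\perp:=\frac{\tau-P_r}{d-1},\qquad\PP:=P_\perp I_d+(P_r-P_\perp)\frac{x\otimes x}{|x|^2}.
\]
The functions $P_r$ and $P_\perp$ are smooth, radial and zero at the origin. Hence $\PP$ is smooth, and $\tr\PP=\tau$. With $r=|x|$, we have $\pa_r(r^dP_r)=r^{d-1}(x\cdot f+\tau)$, and therefore
\[
\nabla\cdot\PP=\Big(\pa_rP_r+\frac{dP_r-\tau}r\Big)\frac xr=f.
\]
On the boundary, $P_r$ is a multiple of $\int(x\cdot f+\tau)\,dx$, which vanishes by \eqref{fmom}. Thus $\PP n=0$.

Integration by parts now gives $\int\PP:\nabla u\,dx=\frac12(K'+\calD)$, so
\[
\int\calR\,dx=\frac12(\Theta'+K'+\calD)+\int(k\star\rho)\tau\,dx=\frac12(I'''+J'+\calD)+\int(k\star\rho)\tau\,dx.
\]
On the support of $\tau$, Chebyshev's inequality yields
\[
k\star\rho\le k(\ell/4)+\rho(\{|y|>\ell/4\})\le k(\ell/4)+32I/\ell^2.
\]
Hence $\int\calR\,dx\le0$ by \eqref{twoineq}, and Lemma \ref{lem:flux} applies.
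\end{proof}

We look for a flow of the form
\begin{equation}\label{ansatz}
\eta(t,a)=R(t)\,a+\sum_nz_n(t)\,e_n(a),\qquad e_n(a):=c_n|a|^{2N_n}a,\qquad c_n^2:=\frac{d+4N_n+2}d,
\end{equation}
with $R>0$, $z_n\ge0$, $N_n\in\mathbb N$, and a sum that is locally finite in time. Each such map is a radial diffeomorphism onto a ball, and $\|e_n\|_{L^2(\mu)}=1$.

\subsection{The limit of infinitely thin layers}

When the integers $N_n$ grow very fast, the functions $a$ and $e_n$ are almost orthogonal, and the layers hardly communicate. We therefore introduce the limiting quantities
\begin{equation}\label{star}
I_*=\frac12\big(s_0R^2+|z|^2\big),\quad K_*=s_0R'^2+|z'|^2,\quad J_*=\frac12RR'G(R),\quad\calD_*=R'^2G(R).
\end{equation}
Here $|z|^2=\sum_nz_n^2$, $s_0:=\int|a|^2d\mu$, and $G(R):=\iint k(R|a-b|)|a-b|^2d\mu\,d\mu$.

\begin{lemma}\label{lem:ideal}
There are times $t_{n_0}<t_{n_0+1}<\cdots\to\infty$ and smooth functions $R>0$ and $z_n\ge0$ on $[t_{n_0},\infty)$ with the following properties.
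\begin{itemize}
\item[(i)] On $[t_n,t_{n+1}]$, only $z_n$ and $z_{n+1}$ can be nonzero, and $|z|>0$. Wherever $z_n$ vanishes, so do all its derivatives.
\item[(ii)] For all $t\ge t_{n_0}$,
\[
I_*''+J_*-K_*>0,\qquad I_*'''+J_*'+\calD_*<0,\qquad K_*>\frac12.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Set $j(t):=(\log t)^{-2}$ and $\lambda:=1/(2-\beta)<1$, and fix $\lambda_1\in(\lambda,1)$. All asymptotics in time below are for $t\to\infty$.

\emph{Step 1: The bulk.} Let $H(R):=\frac12\int_0^RsG(s)\,ds$. Since $R^\beta G(R)$ has a positive limit as $R\to\infty$, we have $H(R)\sim cR^{2-\beta}$ and $RH'(R)/H(R)\to2-\beta$. For $t>2$, define $R(t)$ by $H(R(t))=\int_2^tj\,ds$. The right-hand side is asymptotic to $tj(t)$. Hence
\begin{equation}\label{bulk}
J_*=j,\qquad R=O(t^\lambda),\qquad\frac{tR'}R\to\lambda,\qquad\calD_*=\frac{2jR'}R=(2\lambda+o(1))\frac jt.
\end{equation}

\emph{Step 2: The moment of inertia.} Set $S(t):=1+2\lambda_1/\log t$, so that $S'=-2\lambda_1j/t$. Let $I_*$ be any solution of $I_*''=S-j$; the functions $z_n$ will be chosen to match it. Then $I_*\sim t^2/2$ and $I_*'\sim t$. By \eqref{bulk},
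\[
I_*'''+J_*'+\calD_*=S'+\calD_*=\big(2\lambda-2\lambda_1+o(1)\big)\frac jt,
\]
which is negative for large $t$. Moreover,
\[
\big(2I_*S-I_*'^2\big)'=2I_*'j+2I_*S'=\big(2-2\lambda_1+o(1)\big)\,tj.
\]
We integrate and divide by $2I_*$ to obtain
\begin{equation}\label{gap}
S-\frac{I_*'^2}{2I_*}=\big(1-\lambda_1+o(1)\big)\,j.
\end{equation}

\emph{Step 3: The layers.} For large $t$, put $\zeta:=(2I_*-s_0R^2)^{1/2}\sim t$. Given $\delta>0$, define $t_n$ by $\delta\log\log t_n=n$. On $[t_n,t_{n+1}]$, set
\[
z_n:=\zeta\cos\varphi,\qquad z_{n+1}:=\zeta\sin\varphi,\qquad\varphi(t):=\frac\pi2\,\theta(\delta\log\log t-n),
\]
with $\theta$ as in Section \ref{sec:1d}, and let all other components vanish. Then (i) holds, and $I_*$ agrees with \eqref{star}. Since $\zeta\zeta'=I_*'-s_0RR'$, estimate \eqref{bulk} gives
\[
K_*=s_0R'^2+\zeta'^2+\zeta^2\varphi'^2=\frac{I_*'^2}{2I_*}+O(t^{2\lambda-2})+\zeta^2\varphi'^2.
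\]
Here $t^{2\lambda-2}=o(j)$ and $\zeta^2\varphi'^2\le C\delta^2j$, with $C$ independent of $\delta$. In particular $K_*\to1$, and \eqref{gap} yields
\[
I_*''+J_*-K_*=S-K_*\ge\big(1-\lambda_1-C\delta^2+o(1)\big)\,j.
\]
Property (ii) follows by taking $\delta$ small and then $n_0$ large.
\end{proof}

\begin{lemma}\label{lem:approx}
Fix $n\ge n_0$, and let $\eta$ be given by \eqref{ansatz} with $R$ and $z$ from Lemma \ref{lem:ideal}. If $N_n\to\infty$ and $N_{n+1}/N_n\to\infty$, then on $[t_n,t_{n+1}]$ we have
\[
I\to I_*\ \text{in }C^3,\qquad J\to J_*\ \text{in }C^1,\qquad K\to K_*,\quad\calD\to\calD_*,\quad\ell\to\infty\quad\text{uniformly}.
\]
\end{lemma}

\begin{proof}
From $\int|a|^sd\mu=d/(d+s)$, we get
\[
\int a\cdot e_m\,d\mu=O(N_m^{-1/2}),\qquad\int e_n\cdot e_{n+1}\,d\mu=O\big((N_n/N_{n+1})^{1/2}\big).
\]
This proves the claims for $I$ and $K$. Also, $\ell\ge|z|\min\{c_n,c_{n+1}\}\to\infty$.

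Since $r|k'(r)|\le k(r)$, each of $J$, $J'$ and $\calD$ has the form $\iint\Gamma(\Delta\eta,\pa_t\Delta\eta,\pa_t^2\Delta\eta)\,d\mu\,d\mu$, where $\Gamma$ is continuous and
\[
|\Gamma(y_0,y_1,y_2)|\le Ck(|y_0|)\big(|y_0|^2+|y_1|^2+|y_2|^2\big).
\]
The starred quantities are the same integrals for the flow $R(t)a$. By compactness, it suffices to prove convergence along any sequence of parameters as in the statement and any sequence of times tending to some $\bar t\in[t_n,t_{n+1}]$. The integrands converge almost everywhere, because $e_m(a)\to0$ for $|a|<1$.

Let $Q(a)$ be the sum of $|e_m(a)|$ over those $m\in\{n,n+1\}$ with $z_m(\bar t)>0$. Then $\|Q\|_{L^2(\mu)}\le2$ and $Q\to0$ a.e. All terms in \eqref{ansatz} are nonnegative multiples of $a$. Together with Lemma \ref{lem:ideal}(i), this shows that, far enough along the sequence,
\[
|\eta|\ge cQ,\qquad|\eta|+|\pa_t\eta|+|\pa_t^2\eta|\le C(1+Q)+Q_0,\qquad\text{where }\|Q_0\|_{L^2(\mu)}\to0.
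\]
We claim that $\iint k(|\Delta\eta|)Q(a)^2\,d\mu\,d\mu\to0$. For fixed $M$, the part where $Q(a)\le M$ tends to zero by bounded convergence. Where $Q(a)>M$, Chebyshev's inequality gives
\[
\int k(|\Delta\eta|)\,\mu(db)\le k(cM/2)+\mu(\{|\eta|>cM/2\})\le k(cM/2)+CM^{-2}.
\]
The claim follows on letting $M\to\infty$. The integrands are thus bounded by a constant plus a function that tends to zero in $L^1(\mu\otimes\mu)$. We conclude by the generalized dominated convergence theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(ii)}

The inequalities in Lemma \ref{lem:ideal}(ii) are strict, and each interval $[t_n,t_{n+1}]$ is compact. By Lemma \ref{lem:approx}, for every $n\ge n_0$ there is $M_n$ such that \eqref{twoineq} and $K\ge\frac12$ hold on $[t_n,t_{n+1}]$ whenever $N_n\ge M_n$ and $N_{n+1}\ge M_nN_n$. We choose the integers $N_n$ recursively to meet all these conditions.

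Proposition \ref{prop:md} then gives a smooth entropic solution on $[t_{n_0},\infty)$, and we translate time so that it starts at zero. It is radial, so $u_\infty=0$, and $\int|u|^2\rho\,dx=K\ge\frac12$ for all time. \qed

\end{document}
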